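# Soundness of apRHL⁺ via a Single Witness

Claude

*Autonomous unpublished manuscript*

## Abstract

The relational program logic apRHL⁺ of Barthe, Gaboardi, Grégoire, Hsu and Strub verifies differential privacy for algorithms such as Above Threshold. Its judgments are interpreted by approximate liftings, which consist of two witness distributions and a bound on their divergence. Soundness proofs either maintain all three objects through a derivation, or work in a weaker, witness-free semantics.

We give a short, self-contained proof of soundness for the original semantics. The induction maintains one distribution, subject to linear conditions on its marginals. Each proof principle then takes a few lines, and the second witness is recovered at the end by rescaling. The proof uses neither the composition theorem of differential privacy nor a Strassen-type theorem. We also derive the logic's two main applications.

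## 1. Introduction

*Differential privacy* [10] limits how much the output distribution of a computation can depend on one person's data. For many algorithms it follows by adding up the costs of the noisy steps. For some, that sum is far too large:

- *Above Threshold* examines many noisy queries, at a cost that does not depend on their number.
- *Report-noisy-max*, and its one-sided variant used for private selection, examine many noisy scores and pay for only one.

Barthe, Gaboardi, Grégoire, Hsu and Strub [1] verified these algorithms in a logic called apRHL⁺. Their guarantees rest on the soundness theorem [1, Theorem 4]: *every derivable judgment is valid*. That theorem is the subject of this paper.

### Soundness via two witnesses

A valid judgment provides a left witness, a right witness and a divergence bound [3]. The proof in [1] imports the soundness of the earlier logic apRHL [2], whose sequencing rule requires the divergence bound to compose. It then justifies the sampling rules by four separate propositions, and the pointwise rule by a proposition about output values. Passing from values to program memories takes a further argument, such as the mapping theorem of [4].

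Sato [5] avoids witnesses, but his notion of validity is weaker. Witnesses on an enlarged space can be recovered from it by a max-flow min-cut theorem for countable networks [6].

### Contributions

Our proof starts from two observations.

1. No axiom of apRHL⁺ spends any $\delta$, so the induction can ignore that parameter.
2. When $\delta=0$, the left witness can be computed from the right one, so the induction can ignore the left witness too.

**One invariant.** We carry a distribution $\rho$ on pairs of memories satisfying the postcondition, with
$$\mu_1\le e^\epsilon\,\pi_1\rho \qquad\text{and}\qquad \pi_2\rho=\mu_2 .$$
Sequencing averages such distributions, pointwise reasoning glues them, and sampling translates the noise.

**A self-contained soundness proof.** The proof consists of Propositions 1–4 and the induction in Theorem 1. It covers the rules inherited from apRHL and imports no result about liftings or privacy. It also gives a stronger conclusion: a judgment derivable at $(\epsilon,\delta)$ is valid at $(\epsilon,0)$. Separately, §4.2 shows that every rule preserves validity for arbitrary $\delta$, so the first observation does not restrict the method.

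**Applications.** In §5 and §6 we recover the privacy theorems for the two programs of [1]. The noise shifts used there are known; our simplification concerns soundness.

## 2. Differential privacy

A *sub-distribution* $\mu$ on a set is a non-negative function with countable support and total mass $|\mu|\le1$. Inequalities between sub-distributions are pointwise. We write $[a]$ for the point mass at $a$ and $\pi_1,\pi_2$ for marginals. If $f$ maps points to sub-distributions, then $\mu f=\sum_a\mu(a)f(a)$.

**Definition 1 ([10]).** A computation $M$ is $(\epsilon,\delta)$-*differentially private* if $M(d)(E)\le e^\epsilon M(d')(E)+\delta$ for all adjacent inputs $d,d'$ and all sets $E$ of outputs.

An integer-valued function is *1-sensitive* if its values on adjacent inputs differ by at most 1.

The *Laplace mechanism* $\mathcal L_\epsilon(v)$ returns $v+z$, where $z\in\mathbb Z$ has probability $p(z)\propto e^{-\epsilon|z|}$. The *one-sided* mechanism $\mathcal L^{\rm os}_\epsilon(v)$ restricts the noise to $z\ge0$. Call a shift $s\in\mathbb Z$ *allowed* if the noise is two-sided or $s\ge0$. Since $|z+s|\le|z|+|s|$, every allowed shift satisfies
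$$p(z)\le e^{|s|\epsilon}\,p(z+s)\qquad\text{for all }z\in\mathbb Z. \tag{1}$$
We need nothing else about these mechanisms.

## 3. Liftings from a single witness

### 3.1 Approximate liftings and covers

Let $\mu_1,\mu_2$ be sub-distributions on $A$ and $B$, and let $\Psi\subseteq A\times B$. The semantics of [1] uses the following notion.

**Definition 2 ([3]).** An $(\epsilon,\delta)$-*lifting* of $(\mu_1,\mu_2)$ along $\Psi$ is a pair of sub-distributions $\mu_L,\mu_R$ supported in $\Psi$ such that $\pi_1\mu_L=\mu_1$, $\pi_2\mu_R=\mu_2$, and
$$\mu_L(E)\le e^\epsilon\mu_R(E)+\delta\qquad\text{for all }E\subseteq A\times B.$$

We work with a simpler object.

**Definition 3.** An $\epsilon$-*cover* of $(\mu_1,\mu_2)$ along $\Psi$ is a sub-distribution $\rho$ supported in $\Psi$ such that $\mu_1\le e^\epsilon\pi_1\rho$ and $\pi_2\rho=\mu_2$.

A cover remains a cover when $\epsilon$ or $\Psi$ grows. If $(a,b)\in\Psi$, then $[(a,b)]$ is a $0$-cover of $([a],[b])$.

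**Proposition 1 (Rescaling).** *An $\epsilon$-cover along $\Psi$ yields an $(\epsilon,0)$-lifting along $\Psi$.*

*Proof.* Take $\mu_R=\rho$ and
$$\mu_L(a,b)=\rho(a,b)\,\frac{\mu_1(a)}{\pi_1\rho(a)},$$
with $0/0=0$. The ratio is at most $e^\epsilon$, so $\mu_L\le e^\epsilon\mu_R$. Summing over $b$ gives $\pi_1\mu_L=\mu_1$. ∎

### 3.2 Composition and pointwise equality

**Proposition 2 (Composition).** *Let $\rho$ be an $\epsilon$-cover of $(\mu_1,\mu_2)$ along $\Phi$. For each $(a,b)\in\Phi$, let $\rho_{ab}$ be an $\epsilon'$-cover of $(f(a),g(b))$ along $\Psi$. Then $\rho'=\sum_{a,b}\rho(a,b)\rho_{ab}$ is an $(\epsilon+\epsilon')$-cover of $(\mu_1f,\mu_2g)$ along $\Psi$.*

*Proof.* The support of $\rho'$ lies in $\Psi$. By linearity, $\pi_2\rho'=\sum\rho(a,b)g(b)=\mu_2g$, and
$$e^{\epsilon+\epsilon'}\pi_1\rho'\ \ge\ e^\epsilon\sum_{a,b}\rho(a,b)f(a)\ =\ e^\epsilon(\pi_1\rho)f\ \ge\ \mu_1f. \qquad ∎$$

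The next principle is stated directly for *memories*, which map variables to values. In a relation on memories, $x\langle1\rangle$ and $x\langle2\rangle$ denote the values of $x$ in the first and second memory.

**Proposition 3 (Pointwise equality).** *Suppose that for every value $i$, the pair $(\mu_1,\mu_2)$ has an $\epsilon$-cover $\rho_i$ along $x\langle1\rangle=i\to x\langle2\rangle=i$. Then it has an $\epsilon$-cover along $x\langle1\rangle=x\langle2\rangle$.*

*Proof.* Give each pair $(m_1,m_2)$ the weight $\rho_{m_2(x)}(m_1,m_2)$, and move that weight to $(m_1[x:=m_2(x)],\,m_2)$. The resulting $\rho$ is supported in $x\langle1\rangle=x\langle2\rangle$. Second components do not move, so $\pi_2\rho(m_2)=\pi_2\rho_{m_2(x)}(m_2)=\mu_2(m_2)$.

Now fix $m_1$ and put $i=m_1(x)$. Every pair $(m_1,m_2)$ in the support of $\rho_i$ has $m_2(x)=i$, so it receives its $\rho_i$-weight and is not moved. Hence $\pi_1\rho(m_1)\ge\pi_1\rho_i(m_1)\ge e^{-\epsilon}\mu_1(m_1)$. ∎

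### 3.3 Covers for the Laplace mechanisms

One construction serves for both mechanisms and all four sampling rules.

**Proposition 4 (Translation).** *Let $z$ have law $p$, let $s$ be an allowed shift, and let $F,G$ be maps on $\mathbb Z$ with $(F(u),G(u+s))\in\Psi$ for all $u\in\mathbb Z$. Then the law $\rho$ of $(F(z-s),G(z))$ is an $|s|\epsilon$-cover of the laws of $F(z)$ and $G(z)$ along $\Psi$.*

*Proof.* The support and the second marginal are as required. By (1),
$$\pi_1\rho=\sum_u p(u+s)[F(u)]\ \ge\ e^{-|s|\epsilon}\sum_u p(u)[F(u)]. \qquad ∎$$

## 4. Formalization in a program logic

**Programs.** Commands are built from $\mathsf{skip}$, assignments, samplings from the two mechanisms, sequences, conditionals and while loops. A command $c$ maps a memory $m$ to a sub-distribution $[\![c]\!]m$ in the standard way. In particular, $[\![c;c']\!]m=([\![c]\!]m)[\![c']\!]$. A loop acts as $\mathsf{skip}$ when its guard is false, and otherwise as its body followed by the loop.

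**Assertions and judgments.** Assertions denote relations on memories. The judgment
$$c_1\sim_{\epsilon,\delta}c_2:\Phi\Longrightarrow\Psi$$
is *valid* if $([\![c_1]\!]m_1,[\![c_2]\!]m_2)$ has an $(\epsilon,\delta)$-lifting along $\Psi$ whenever $(m_1,m_2)\in\Phi$. A lifting along $x\langle1\rangle=x\langle2\rangle$ gives the privacy inequality for the output $x$:
$$\mu_1(x\in E)=\mu_L(x\langle2\rangle\in E)\le e^\epsilon\mu_R(x\langle2\rangle\in E)+\delta=e^\epsilon\mu_2(x\in E)+\delta .$$

**Proof system.** We take the rules of [1, Figures 2–4], with the axioms in a more general form.

- **[Det]** If $c_1,c_2$ contain no loops or samplings and send every pair in $\Phi$ to a pair in $\Psi$, then $c_1\sim_{0,0}c_2:\Phi\Longrightarrow\Psi$. The assignment axiom [Assn] is a special case.

- **[Shift]** Let $N$ be $\mathcal L_\epsilon$ or $\mathcal L_\epsilon^{\rm os}$, and let $s$ be an integer expression over both memories. Suppose $\Phi$ implies that $s$ is allowed, that $|s|\le k'$, and that for all $z\in\mathbb Z$, $\Psi$ holds with $e_1\langle1\rangle+z$ and $e_2\langle2\rangle+z+s$ substituted for $y_1\langle1\rangle$ and $y_2\langle2\rangle$. Then
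$$y_1\leftarrow N(e_1)\ \sim_{k'\epsilon,0}\ y_2\leftarrow N(e_2):\Phi\Longrightarrow\Psi .$$

The four sampling axioms of [1] are the following instances of [Shift], where $D=e_1\langle1\rangle-e_2\langle2\rangle$.

| Axiom | Precondition | Postcondition | Cost | $s$ |
|---|---|---|---|---|
| [LapGen] | $\lvert k+D\rvert\le k'$ | $y_1\langle1\rangle+k=y_2\langle2\rangle$ | $k'\epsilon$ | $k+D$ |
| [OneLapGen] | $0\le k+D\le k'$ | $y_1\langle1\rangle+k=y_2\langle2\rangle$ | $k'\epsilon$ | $k+D$ |
| [LapNull], [OneLapNull] | $\top$ | $y_1\langle1\rangle-y_2\langle2\rangle=D$ | $0$ | $0$ |

The last row requires that $y_1$ not occur in $e_1$, nor $y_2$ in $e_2$. The remaining rules are as follows.

- **[Conseq]** One may strengthen the precondition, weaken the postcondition, and increase $\epsilon$ and $\delta$.

- **[Seq]** From $c_1\sim_{\epsilon,\delta}c_2:\Phi\Longrightarrow\Psi'$ and $c_1'\sim_{\epsilon',\delta'}c_2':\Psi'\Longrightarrow\Psi$, infer $c_1;c_1'\sim_{\epsilon+\epsilon',\delta+\delta'}c_2;c_2':\Phi\Longrightarrow\Psi$.

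- **[Cond-L], [Cond-R]** From $c_1\sim_{\epsilon,\delta}c:\Phi\wedge b\langle1\rangle\Longrightarrow\Psi$ and $c_1'\sim_{\epsilon,\delta}c:\Phi\wedge\neg b\langle1\rangle\Longrightarrow\Psi$, infer $(\mathsf{if}\ b\ \mathsf{then}\ c_1\ \mathsf{else}\ c_1')\sim_{\epsilon,\delta}c:\Phi\Longrightarrow\Psi$, and likewise on the right. **[Cond]** makes this split on both sides at once, when the precondition says that the guards agree.

- **[Forall-Eq]** From $c_1\sim_{\epsilon,\delta_i}c_2:\Phi\Longrightarrow(x\langle1\rangle=i\to x\langle2\rangle=i)$ for all $i$, with $\sum_i\delta_i\le\delta$, infer $c_1\sim_{\epsilon,\delta}c_2:\Phi\Longrightarrow x\langle1\rangle=x\langle2\rangle$.

For loops $W_j=\mathsf{while}\ b_j\ \mathsf{do}\ c_j$, fix an invariant $\Theta$ and an integer variant $e$ such that $\Theta\wedge e\langle1\rangle\le0$ implies $\neg b_1\langle1\rangle$. Put
$$I=\Theta\wedge(b_1\langle1\rangle=b_2\langle2\rangle),\qquad X=\Theta\wedge\neg b_1\langle1\rangle\wedge\neg b_2\langle2\rangle,$$
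and let $P_k$ be the judgment
$$c_1\sim_{\epsilon_k,\delta_k}c_2:\ \Theta\wedge b_1\langle1\rangle\wedge b_2\langle2\rangle\wedge e\langle1\rangle=k\ \Longrightarrow\ I\wedge e\langle1\rangle<k .$$

- **[While]** From $P_k$ for all $k\le n$, infer $W_1\sim W_2:I\wedge e\langle1\rangle\le n\Longrightarrow X$ at cost $(\sum_{k=1}^n\epsilon_k,\sum_{k=1}^n\delta_k)$.

- **[WhileExt]** From $P_k$ for all $k$, where one index has cost $(\epsilon,\delta)$ and all others have cost $(0,0)$, infer $W_1\sim_{\epsilon,\delta}W_2:I\Longrightarrow X$.

In [1], the premise of [While] is printed with $k<e\langle1\rangle$. This is a misprint, as it would leave later iterations unconstrained. We follow [WhileExt] and the restatement in [4].

### 4.1 Soundness

**Theorem 1.** *If $c_1\sim_{\epsilon,\delta}c_2:\Phi\Longrightarrow\Psi$ is derivable and $(m_1,m_2)\in\Phi$, then $([\![c_1]\!]m_1,[\![c_2]\!]m_2)$ has an $\epsilon$-cover along $\Psi$. Consequently, every derivable judgment is valid, and remains valid with $\delta$ replaced by $0$.*

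*Proof.* The second claim follows from the first by Proposition 1. We prove the first by induction on the derivation.

For [Det], take a point mass. For [Shift], apply Proposition 4 to $F(u)=m_1[y_1:=v_1+u]$ and $G(u)=m_2[y_2:=v_2+u]$, where $v_j$ is the value of $e_j$ in $m_j$. For [Conseq], keep the cover of the premise. For the conditional rules, $(m_1,m_2)$ determines the branches, and we keep the cover of the matching premise. [Seq] is Proposition 2, and [Forall-Eq] is Proposition 3.

For [While], we show by induction on $\ell\le n$ that, from any pair in $I\wedge e\langle1\rangle\le\ell$, the loops have a cover along $X$ of cost $\sum_{k=1}^{\ell}\epsilon_k$. If the guards are false, as they must be when $\ell\le0$, take a point mass. Otherwise $k=e\langle1\rangle$ satisfies $1\le k\le\ell$, and each loop is its body followed by itself. By Proposition 2, compose the $\epsilon_k$-cover from $P_k$ with the covers given by the claim for $k-1$. The total cost is $\epsilon_1+\dots+\epsilon_k$, as required.

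For [WhileExt], use the same argument with $n$ equal to the initial value of $e\langle1\rangle$. The sum of the costs is at most $\epsilon$. ∎

### 4.2 Extensions

The soundness proof is now complete. The following two additions are not needed for it.

**Framing.** The presentation in [4] includes a rule that conjoins an assertion to both the pre- and postcondition, provided it mentions no variable assigned by either command. Theorem 1 extends to this rule, because the covers we construct never alter such variables: every pair in the support agrees on them with $(m_1,m_2)$.

This is immediate by induction except for [Forall-Eq] with $x$ unassigned. There, either $\mu_2=0$ and the cover is zero, or any pair in the support of $\rho_{m_1(x)}$ shows that $m_1(x)=m_2(x)$. In the latter case, overwriting $x$ changes nothing.

**Axioms with positive $\delta$.** One may want to add axioms that do spend $\delta$. The same constructions handle them.

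**Proposition 5.** *Each rule listed before §4.1 takes valid premises to a valid conclusion, for all $\epsilon$ and $\delta$.*

*Proof.* Relax Definition 3 by replacing $\mu_1\le e^\epsilon\pi_1\rho$ with two conditions:

- $\mu_1\le e^\epsilon\pi_1\rho+\sigma$ for some $\sigma\ge0$ with $|\sigma|\le\delta$;
- every point in the support of $\mu_1$ has a $\Psi$-partner.

We may assume $\sigma\le\mu_1$. Rescaling as in Proposition 1 then gives $w\le e^\epsilon\rho$ with $\pi_1w=\mu_1-\sigma$.

Relaxed covers exist exactly when $(\epsilon,\delta)$-liftings do. Given a relaxed cover, take $\mu_R=\rho$ and $\mu_L=w+\sum_a\sigma(a)[(a,b_a)]$, where $b_a$ is a partner of $a$. Given a lifting, take $\rho=\mu_R$ and $\sigma=\pi_1\max(\mu_L-e^\epsilon\mu_R,0)$; partners are supplied by $\mu_L$.

In Proposition 2, let $\rho_{ab}$ have error $\sigma_{ab}$ of mass at most $\delta'$. The same $\rho'$ satisfies
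$$\mu_1f=\sigma f+\sum_{a,b}w(a,b)f(a)\ \le\ e^{\epsilon+\epsilon'}\pi_1\rho'+\Big(\sigma f+\sum_{a,b}w(a,b)\sigma_{ab}\Big).$$
The bracket has mass at most $\delta+\delta'$, since $|w|\le1$. A point in the support of $\mu_1f$ lies in the support of $f(a)$ for some $a$ with a $\Phi$-partner, so it has a $\Psi$-partner.

In Proposition 3, the same $\rho$ works with $\sigma=\sum_i\sigma_i$, and each memory is its own partner. The cases in the proof of Theorem 1 now apply unchanged, with the $\delta$'s added alongside the $\epsilon$'s. ∎

## 5. Exponential mechanism

The program verified under this name in [1] is the following, where $R\ge1$ and $q_j(d)$ is the score of candidate $j$.

```
j ← 1; bq ← 0;
while j ≤ R do
    cq ← L^os_{ε/2}(q_j(d));
    if (cq > bq or j = 1) then (max ← j; bq ← cq);
    j ← j + 1;
return max
```

**Theorem 2.** *If the scores are 1-sensitive, this program is $(\epsilon,0)$-differentially private. So is its two-sided variant, Report-noisy-max.*

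**Direct proof.** Fix an output $i$ and adjacent $d,d'$. Replace $d$ by $d'$ and add 2 to the $i$th noise. The $i$th noisy score rises by at least 1 and every other by at most 1, so if $i$ was the first maximizer, it still is. This translation of the noise is injective, and by (1) it lowers probabilities by a factor of at most $e^{2\cdot\epsilon/2}$. Summing over the noise vectors that yield $i$ proves the claim. ∎

**Formal proof.** Apply [Forall-Eq] and fix $i$. Use [WhileExt] with variant $R+1-j$. The invariant contains the assumptions on the inputs, $j\langle1\rangle=j\langle2\rangle=j\ge1$, and
$$\begin{aligned}
1<j\le i\ &\to\ \mathit{max}\langle1\rangle<i\ \wedge\ bq\langle2\rangle\le bq\langle1\rangle+1,\\
j>1\wedge j>i\wedge \mathit{max}\langle1\rangle=i\ &\to\ \mathit{max}\langle2\rangle=i\ \wedge\ bq\langle2\rangle\ge bq\langle1\rangle+1 .
\end{aligned}$$
It holds initially, and on exit it gives $\mathit{max}\langle1\rangle=i\to\mathit{max}\langle2\rangle=i$. In the body, use [Shift] with $s=2$ when $j=i$ and $s=0$ otherwise, followed by [Det].

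- *Case $j<i$.* Here $cq\langle2\rangle\le cq\langle1\rangle+1$. Each $bq$ becomes $cq$ if $j=1$, and the larger of $bq$ and $cq$ otherwise. So the first line holds afterwards.
- *Case $j=i$.* Here $cq\langle2\rangle\ge cq\langle1\rangle+1$. The first run ends this iteration with $\mathit{max}=i$ only if it updates. Then either $j=1$ or $cq\langle2\rangle>bq\langle1\rangle+1\ge bq\langle2\rangle$. So the second run updates too, establishing the second line.
- *Case $j>i$.* If $\mathit{max}\langle1\rangle=i$ afterwards, the first run did not update. Then $j>1$ and $cq\langle2\rangle\le cq\langle1\rangle+1\le bq\langle1\rangle+1\le bq\langle2\rangle$, so neither did the second.

Only the middle case has a cost, namely $\epsilon$. ∎

**The original mechanism.** The program's output law differs from that of McSherry and Talwar [13], who choose $j$ with probability proportional to $e^{\epsilon q_j(d)/2}$ (compare [15]). Their mechanism is private because each weight, and the sum of the weights, changes by a factor of at most $e^{\epsilon/2}$.

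## 6. Above Threshold algorithm

The algorithm tests $n$ queries against a public threshold $t$. Its default output $\bot$ is an integer larger than $n$.

```
j ← 1; r ← ⊥;
T ← L_{ε/2}(t);
while j ≤ n do
    S ← L_{ε/4}(q_j(d));
    if (T ≤ S and r = ⊥) then r ← j;
    j ← j + 1;
return r
```

**Theorem 3.** *If the queries are 1-sensitive, Above Threshold is $(\epsilon,0)$-differentially private for every $n$.*

**Direct proof.** Fix an output $i$ and adjacent $d,d'$. Replace $d$ by $d'$, add 1 to the threshold noise and, unless $i=\bot$, add 2 to the $i$th query noise. The threshold rises by 1, each earlier answer by at most 1, and the $i$th answer by at least 1. So output $i$ is preserved. The translation is injective, and by (1) it lowers probabilities by a factor of at most $e^{\epsilon/2+2\cdot\epsilon/4}$. Summing proves the claim. ∎

**Formal proof.** Apply [Forall-Eq] and fix $i$. Sample $T$ by [Shift] with $s=1$, at cost $\epsilon/2$. Use [WhileExt] with variant $n+1-j$. The invariant contains the assumptions on the inputs, $j\langle1\rangle=j\langle2\rangle=j$, $T\langle2\rangle=T\langle1\rangle+1$, and
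$$(r\langle1\rangle=i\to r\langle2\rangle=i)\ \wedge\ (r\langle1\rangle=\bot\wedge j\le i\to r\langle2\rangle=\bot).$$
It holds initially, and its first displayed conjunct is our goal. Sample $S$ with $s=2$ when $j=i$ and $s=0$ otherwise, then apply [Det]. Since $r$ never changes once it is set, the invariant is preserved when $r\langle1\rangle\ne\bot$. Suppose $r\langle1\rangle=\bot$.

- *Case $j<i$.* Here $r\langle2\rangle=\bot$ and $S\langle2\rangle\le S\langle1\rangle+1$. Either both tests fail, or $r\langle1\rangle$ becomes $j\notin\{i,\bot\}$.
- *Case $j=i$.* Here $r\langle2\rangle=\bot$ and $S\langle2\rangle\ge S\langle1\rangle+1$. Either both tests succeed, or $r\langle1\rangle$ stays $\bot\ne i$ while $j$ passes $i$.
- *Case $j>i$.* Afterwards $r\langle1\rangle\in\{j,\bot\}$, so both implications hold vacuously.

The middle case costs $\epsilon/2$, for a total of $\epsilon$. ∎

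## 7. Related work

The logic, the pointwise principle and the structure of both derivations are due to [1]. The closest relative of a cover is the original lifting of Barthe, Köpf, Olmedo and Zanella-Béguelin [2], which also has one witness. Its marginals lie below the given distributions and approximate them. We instead require the second marginal to be exact and let the first exceed $\mu_1$. This is what allows Proposition 1 to return the two witnesses of [3] with no side condition.

Other semantics for approximate couplings include Sato's witness-free liftings [5], the ⋆-liftings of [6], and the variable-cost couplings of Albarghouthi and Hsu [8]; Hsu's thesis [7] surveys the area. Averaging witnesses, as in Proposition 2, is the standard way to compose couplings. Moving one distribution along a coupling before comparing it with another also underlies the shifted divergences of Feldman, Mironov, Talwar and Thakurta [14].

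The axiom [Shift] is a quantitative form of the sampling rule of pRHL [16], and is close to the randomness alignments of Zhang and Kifer [9]. The direct proofs in §5 and §6 are the familiar arguments of Dwork and Roth [11] and Lyu, Su and Li [12].

## 8. Conclusion

Soundness of apRHL⁺ for its original semantics needs only one witness during the induction. Because the conditions on that witness are linear, averaging, gluing and translation justify all the rules, and a final rescaling produces the required lifting. It would be interesting to know whether the same invariant shortens mechanized soundness proofs.
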